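\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\enc}{\langle\mathrm{enc}\rangle}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Fl}{\mathcal{F}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\vol}{vol}

\newcommand{\defproblem}[3]{\vspace{3mm}\noindent\fbox{\begin{minipage}{0.95\textwidth}
#1\\ {\bf Input:} #2\\ {\bf Task:} #3\end{minipage}}\vspace{3mm}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{An Efficient Additive Approximation Scheme for\\ Load Balancing on Uniform Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

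\begin{document}
\maketitle

\begin{abstract}
We are given $n$ jobs with arbitrary rational processing times and $m$ machines, each with its own interval of admissible loads. If some assignment respects all intervals, our algorithm finds one that misses each interval by at most $\eps p_{\max}$, where $p_{\max}$ is the largest processing time. The running time is a function of $\eps$ times a fixed polynomial in the input size.

The fixed-parameter tractability in $p_{\max}$ of makespan minimization on uniform machines is the special case of integer data and $\eps<1/p_{\max}$. The previous additive scheme, by Buchem, Rohwedder, Vredeveld, and Wiese, requires a constant number of distinct intervals and runs in polynomial time of degree growing with $1/\eps$. We remove both restrictions. The proof rests on a dichotomy: in every schedule, each machine either can have its load adjusted finely or stays close to an arithmetic lattice, and a single lattice serves all machines of the second kind.
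\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{load} of a machine is the total processing time of the jobs assigned to it. We study the problem of giving every machine a prescribed load.

\defproblem{Target Load Balancing}{rational processing times $p_1,\dotsc,p_n>0$ and rational intervals $[\ell_1,u_1],\dotsc,[\ell_m,u_m]$}{Assign the jobs to $m$ machines so that the load of each machine $i$ lies in $[\ell_i,u_i]$.}

On uniform machines with speeds $s_1,\dotsc,s_m$, a makespan of at most $U$ corresponds to the intervals $[0,s_iU]$. Lower bounds express max-min fairness, and $\ell_i=u_i$ is Multiway Partitioning. An assignment has \emph{error} $e$ if every load lies in $[\ell_i-e,u_i+e]$. The instance is \emph{feasible} if error $0$ is possible. Deciding this is strongly NP-hard, and two kinds of algorithms have been developed in response.

The first kind is exact and assumes small integer processing times. Mnich and Wiese~\cite{MW} proved that makespan minimization on identical machines is fixed-parameter tractable (FPT) in $p_{\max}=\max_jp_j$, and Knop and Kouteck\'y~\cite{KK} extended this to uniform machines. Rohwedder~\cite{Roh} obtained the running time $p_{\max}^{O(d)}n^{O(1)}$, where $d$ is the number of distinct processing times, by showing that a large load matters only modulo a suitable job size. Small numbers are essential here: the problem on uniform machines is W[1]-hard in $d$ alone~\cite{KZ}.

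The second kind accepts arbitrary processing times and rounds them. This gives $(1+\eps)$-approximations of the makespan~\cite{HS}, even in time $f(\eps)\enc^{O(1)}$, where $\enc$ is the input length~\cite{AAWY,Jan,JKV}. Schemes with such a running time are called \emph{efficient}. However, their error is proportional to the load. On a machine of load above $p_{\max}/\eps$ they promise less than the greedy algorithm, whose error is $p_{\max}$.

Buchem, Rohwedder, Vredeveld, and Wiese~\cite{BRVW} therefore introduced \emph{additive} schemes, which have error $\eps p_{\max}$ regardless of the loads. They gave such a scheme for a constant number of distinct intervals. This covers identical machines, but not uniform machines with arbitrary speeds. Moreover, the degree of the running time grows with $1/\eps$. To our knowledge, no polynomial-time additive scheme was known for arbitrary intervals, and no efficient one was known even for identical machines.

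\paragraph{Our contribution.}
We give a scheme that is efficient and handles arbitrary intervals.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $\eps\in(0,1)$ and a feasible instance of Target Load Balancing, computes an assignment with error $\eps p_{\max}$ in time
\[
2^{2^{\poly(1/\eps)}}\enc^{O(1)} .
\]
\end{theorem}

\begin{corollary}\label{cor:obj}
Within the same time bound one can compute each of the following.
\begin{enumerate}
\item A schedule on uniform machines with all loads at most $s_i\OPT+\eps p_{\max}$, where $\OPT$ is the minimum makespan.
\item A schedule on uniform machines with all loads at least $s_i\OPT-\eps p_{\max}$, where $\OPT$ is the largest attainable minimum machine completion time.
\item For given $T_1,\dotsc,T_m$, an assignment whose load vector minimizes the $\ell_\infty$-distance to $(T_1,\dotsc,T_m)$ up to $\eps p_{\max}$.
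\item An assignment that minimizes the difference between the largest and the smallest load up to $\eps p_{\max}$.
\end{enumerate}
\end{corollary}

For integer data and $\eps<1/p_{\max}$, the assignment of Theorem~\ref{thm:main} is exact. Thus the FPT results above are instances of a more general fact: the processing times need not be small integers, and the relevant parameter is the ratio between the largest job and the requested precision. On identical machines we have $p_{\max}\le\OPT$, so the theorem also gives an efficient multiplicative scheme.

The dependence on $1/\eps$ cannot be polynomial unless $\mathrm{P}=\mathrm{NP}$, by strong NP-hardness. Ours is doubly exponential, so we do not recover the quantitative bound of~\cite{Roh}. On uniform machines, the additive and multiplicative guarantees are incomparable, because a slow machine may have capacity below $p_{\max}$.

\paragraph{Other related work.}
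Koana and Kumabe~\cite{KoKu} recently showed that high-multiplicity bin packing is FPT in the number of item sizes; see also~\cite{JOS}. Brinkop et al.~\cite{BCCJZ} give additive schemes for unrelated machines when $m$ is a parameter. For an unbounded number of unrelated machines, an error below half the largest finite processing time is NP-hard to achieve~\cite{LST}.

\paragraph{Overview of techniques.}
Rounding the input does not work, since a machine with $k$ jobs is sensitive to changes of order $1/k$ in the processing times. Instead we develop an approximate version of the pivots, bundles, and residues of~\cite{Roh}. The pivot is one job size $a$. Every job is close to a rational multiple of $a$ with small denominator, and we call the difference its \emph{deviation}. Deviations are never discarded.

If a machine carries a large total deviation, its jobs can be traded against jobs of size about $a$ in many small steps, which sweep out a whole range of loads. We call such a collection of trades a \emph{tuner}. Section~\ref{sec:structure} shows that, for one suitable pivot, every machine either gets a tuner or has bounded total deviation. It is important that one pivot suffices, as we have to guess it among $n$ jobs.

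Section~\ref{sec:model} turns this structure into a mixed-integer program with few integer variables, a tool also used in~\cite{Jan}. The main difficulty is rounding. Deviation is a limited resource, and small errors on many machines must not add up on another one. We describe the possible distributions of deviation by a one-parameter family of inequalities, and we show that rounding can only harm an inequality that has enough slack to pay for it. Two auxiliary lemmas are proved in Section~\ref{sec:tools}, and Section~\ref{sec:main} completes the proof.

\section{Pivots and Tuners}\label{sec:structure}

From now on $1/\eps\ge10$ is an integer. We aim for error $O(\eps)$ and rescale $\eps$ at the end. An instance is \emph{normalized} if
\[
\eps\le p_j\le1\quad\text{for all }j,\qquad
0\le\ell_i\le u_i\le n\ \text{ and }\ u_i-\ell_i\le1\quad\text{for all }i .
\]
We consider only normalized instances until Section~\ref{sec:main}, where we reduce to them.

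Let $w=\eps^3/8$. Jobs with the same value of $\lfloor p_j/w\rfloor$ form a \emph{class}. There are at most $D=9/\eps^3$ classes. We view $x\in\R_{\ge0}^n$ as a fractional set of jobs. We write $p(x)=\sum_jp_jx_j$ for its load and $x(h)$ for the sum of its entries in class $h$. As usual, $t^+=\max\{t,0\}$.

\paragraph{Tuners.}
A \emph{relation} is a tuple $(h,q,h',q')$ of classes $h,h'$ and integers $1\le q,q'\le3/\eps^2$ such that $|qp_j-q'p_{j'}|\le\eps$ for all $j$ in class $h$ and all $j'$ in class $h'$. There are at most $R=(3D/\eps^2)^2$ relations.

A \emph{tuner} for this relation, of \emph{multiplicity} $\mu\ge0$, is a pair of fractional job sets $x,x'$, supported on $h$ and $h'$ respectively, with $x(h)=\mu q$ and $x'(h')=\mu q'$. Its \emph{gap} is $p(x)-p(x')$ and its \emph{volume} is $p(x)+p(x')$. By averaging, the gap is at most $\eps\mu$. A tuner is \emph{integral} if $\mu$ is an integer and $x,x'$ are disjoint sets of jobs.

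For a group of machines that all own a tuner, only the total load matters.

\begin{lemma}\label{lem:split}
Let a set of jobs have total load $T_1+\dots+T_r$. Suppose we are given $r$ disjoint integral tuners inside this set, the $i$th of gap at least $1$ and volume at most $T_i/4$. Then we can partition the set in polynomial time into $r$ parts such that the load of part $i$ is within $2\eps$ of $T_i$.
\end{lemma}

\begin{proof}
Let $(X_i,X_i')$ be the $i$th tuner. Start from $X'_i$ and repeatedly replace $q'$ of its jobs by $q$ jobs of $X_i$. The load moves from $p(X_i')$ to $p(X_i)$ in steps of absolute value at most $\eps$. Hence every number in $[p(X'_i),p(X_i)]$ is within $\eps$ of the load of one of these subsets.

Assume $T_1\le\dots\le T_r$ and note that $T_1\ge4$. We form the parts in this order. Let $e$ be the total load of the parts formed so far minus the sum of their targets. We maintain $|e|\le\eps$.

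For part $i<r$, we aim for load $T=T_i-e\ge p(X_i)$. The unassigned jobs outside the tuners $i,\dotsc,r$ have load at least
\[
\tfrac34(T_i+\dots+T_r)-\eps\ge\tfrac32T_i-\eps\ge T .
\]
Add such jobs to the part until the missing load is at most $p(X_i)$. It is then at least $p(X_i)-1\ge p(X_i')$, so a subset of the $i$th tuner completes the part to within $\eps$ of $T$. This preserves the invariant. Part $r$ takes all remaining jobs and has load $T_r-e$.
\end{proof}

\paragraph{Pivots.}
Fix a \emph{pivot} $a\in\{p_1,\dotsc,p_n\}$ and let $h_a$ be its class. For each class $h\ne h_a$, pick the size $r_h$ of one of its jobs. Dirichlet's approximation theorem, applied to $r_h/a$, gives integers $1\le q_h\le2/\eps$ and $q_h'$ with
\[
|q_hr_h-q'_ha|\le\eps/2 .
\]
Since $r_h,a\in[\eps,1]$, we have $1\le q'_h\le3/\eps^2$. For $h=h_a$ we put $q_h=q_h'=1$. These integers are found by enumeration and fixed once for each pivot. Because $(q_h+q'_h)w\le\eps/2$, both $(h,q_h,h_a,q'_h)$ and $(h_a,q'_h,h,q_h)$ are relations.

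The \emph{deviation} of a job $j$ in class $h$ is
\[
\delta_j=p_j-\frac{q_h'}{q_h}\,a .
\]
It satisfies $|\delta_j|\le\eps\le p_j$. Put $\theta=\eps^3/(32D)$ and $C=16DR/\theta$. The next lemma is the dichotomy on which the algorithm is built.

\begin{lemma}\label{lem:dichotomy}
Let $J_1,\dotsc,J_m$ be the job sets of an assignment with error $0$. There are a pivot $a$ and a set $W$ of machines with the following properties.
\begin{enumerate}
\item Every $i\notin W$ satisfies $\sum_{j\in J_i}|\delta_j|\le C$.
\item Every $i\in W$ has a tuner of gap at least $4R$ and volume at most $u_i/8$. These tuners use only jobs of $\bigcup_{i\in W}J_i$, and together they use each job to an extent of at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $W=\emptyset$ and enlarge $W$ while preserving the second property. This property does not refer to the pivot, so we may choose a new pivot in each round.

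If no machine outside $W$ has $u_i>C$, the first property holds for any pivot, since $|\delta_j|\le p_j$. Otherwise let $i^*\notin W$ have the largest upper bound $u_{i^*}$. It holds at least $u_{i^*}-1\ge u_{i^*}/2$ jobs, so some class contains at least $u_{i^*}/(2D)$ of them. Let $a$ be the size of a median job among these. Then at least $u_{i^*}/(4D)$ of them have size at most $a$, and at least $u_{i^*}/(4D)$ have size at least $a$.

If the first property holds for this pivot, we stop. Otherwise let $i\notin W$ violate it, where $i=i^*$ is allowed. There is a set $X\subseteq J_i$ of jobs from one class $h$, with all deviations positive or all deviations negative, such that $\sum_{j\in X}|\delta_j|>C/(2D)$. Note that $|X|\le u_i/\eps$.

Suppose that the deviations are positive. Let $x$ contain a $\theta$-fraction of each job in $X$, and put $\mu=\theta|X|/q_h$. Then
\[
\mu q_h'\le\frac{3\theta u_i}{\eps^3}\le\frac{u_{i^*}}{4D} .
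\]
We can therefore choose $x'\le1$ of total mass $\mu q'_h$ among the jobs of $J_{i^*}$ in class $h_a$ that have size at most $a$. The supports of $x$ and $x'$ are disjoint, because if $h=h_a$, all jobs in $X$ are larger than $a$. The pair $(x,x')$ is a tuner of volume at most $4\theta u_i/\eps^3\le u_i/8$, and its gap is at least
\[
\theta\sum_{j\in X}p_j-\mu q'_ha=\theta\sum_{j\in X}\delta_j>\frac{\theta C}{2D}=8R .
\]
If the deviations are negative, we use jobs of size at least $a$ and exchange the two sides of the tuner.

Give one half of this tuner to each of $i$ and $i^*$, and add both machines to $W$. The volume bounds hold as $u_i\le u_{i^*}$, and no earlier tuner uses jobs of these machines. The process ends after at most $m$ rounds.
\end{proof}

\section{Mixed-Integer Programming Formulation}\label{sec:model}

The model depends on a pivot $a$ and on a set $\Lambda$ introduced below. Both will be found by enumeration. In this section we show that any solution, for any $a$ and $\Lambda$, yields an assignment with error $7\eps$. We use the constants
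\[
Q=(3/\eps^2)!\,,\qquad M=\frac{8CDQ}{\eps^2},\qquad B=4MQ,\qquad F=\frac{4B}{\eps},\qquad\rho=\frac{\eps}{2B}.
\]

\paragraph{Bundles.}
Let $\Gamma=Qa\in[1,Q]$. For a class $h$, let $n_h=Qq_h/q'_h$. This is a positive integer of value at most $2Q/\eps$. A job $j$ of class $h$ is \emph{regular} if $n_h|\delta_j|\le\eps/D$. A \emph{bundle} consists of $n_h$ regular jobs of one class $h$.

Give each job $j$ of class $h$ the weight $\omega_j=1/n_h$, so that a bundle has weight $1$. With $\omega(x)=\sum_j\omega_jx_j$ and $\delta(x)=\sum_j\delta_jx_j$, we have the exact identity
\begin{equation}\label{eq:identity}
p(x)=\Gamma\,\omega(x)+\delta(x).
\end{equation}

\paragraph{Types and patterns.}
Let $\kappa_i=\lfloor u_i/\Gamma\rfloor$. Round the interval of machine $i$ outwards to the grid $\kappa_i\Gamma+\eps\Z$, obtaining
\[
[\bar\ell_i,\bar u_i]=[\kappa_i\Gamma+\lambda_i,\ \kappa_i\Gamma+\lambda_i'],\qquad\lambda_i,\lambda_i'\in\eps\Z\cap[-2,Q+1].
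\]
The \emph{type} of $i$ is $(\lambda_i,\lambda'_i,\min\{\kappa_i,M\})$. Each type $(\lambda,\lambda',\kappa)$ has its own set of \emph{patterns}. One of them is called \emph{flexible}. The others are called \emph{rigid} and are given by triples $\pi=(v,g,o)$ with
\[
v\in\{0,\dotsc,M\}^{\text{classes}},\qquad g\in\eps\Z\cap[0,M],\qquad o\in\{-M,\dotsc,\kappa\}.
\]
Such a pattern says that machine $i$ gets $\kappa_i-o\ge0$ bundles, together with $v_h$ \emph{loose} jobs of each class $h$, and that the loose jobs have total load in $[g,g+\eps]$. The deviation of the bundles should then lie between
\[
\alpha_\pi=\lambda+o\Gamma-g-\eps\qquad\text{and}\qquad\beta_\pi=\lambda'+o\Gamma-g .
\]
We have $|\alpha_\pi|,|\beta_\pi|\le B-M-1$. The set $\Pi$ of all patterns of all types has size $2^{\poly(1/\eps)}$.

\paragraph{Segments.}
The \emph{level} of machine $i$ is $\lfloor\log_{1+\rho}\kappa_i\rfloor$, or $-1$ if $\kappa_i=0$. Let $\Lambda$ be a set of at most $2F|\Pi|$ levels. Order the machines of each type by non-decreasing $\kappa_i$, and cut this sequence into \emph{segments} as follows. The machines of each level in $\Lambda$ form a \emph{narrow} segment. The maximal runs of the remaining machines form the \emph{wide} segments. We write $S'<S$ if two segments have the same type and $S'$ comes first.

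\paragraph{The model.}
All variables are non-negative. For each machine $i$ and each pattern $\pi$ of its type there is a continuous variable $z_{i\pi}$. We write $\varphi_i$ for the one belonging to the flexible pattern. In addition there are the following fractional job sets:
\begin{itemize}
\item for each $i$ and each rigid $\pi$ of its type, a set $x^{i\pi}$ of loose jobs and a set $y^{i\pi}$ of regular jobs;
\item for each $i$ and each relation, a tuner, where $\gap_i$ and $\vol_i$ denote the total gap and volume of the tuners of $i$;
\item one set $x^0$, the \emph{filler}, which is shared by the flexible machines.
\end{itemize}
We require that all these job sets sum to the all-ones vector, and that
\begin{align}
\textstyle\sum_\pi z_{i\pi}&=1 &&\text{for all }i,\label{eq:one}\\
x^{i\pi}(h)&=v_hz_{i\pi} &&\text{for all }i,\ \pi=(v,g,o),\ h,\label{eq:count}\\
gz_{i\pi}\le p(x^{i\pi})&\le(g+\eps)z_{i\pi} &&\text{for all }i,\ \pi=(v,g,o),\label{eq:loose}\\
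\omega(y^{i\pi})&=(\kappa_i-o)z_{i\pi} &&\text{for all }i,\ \pi=(v,g,o),\label{eq:weight}\\
\alpha_\pi z_{i\pi}\le\delta(y^{i\pi})&\le\beta_\pi z_{i\pi} &&\text{for all }i,\ \pi=(v,g,o),\label{eq:dev}\\
\gap_i\ge4R\varphi_i,\quad\vol_i&\le\bar u_i\varphi_i/8 &&\text{for all }i.\label{eq:tuner}
\end{align}
The load of the flexible machines is constrained only in total:
\begin{equation}\label{eq:flex}
\sum_i\varphi_i\bar\ell_i\ \le\ p(x^0)+\sum_i\vol_i\ \le\ \sum_i\varphi_i\bar u_i .
\end{equation}
We call $y=\sum_{i,\pi}y^{i\pi}$ the \emph{pool}. For all segments $S$, patterns $\pi$ of the type of $S$, and classes $h$, we require
\begin{equation}\label{eq:int}
N_{S\pi}:=\sum_{i\in S}z_{i\pi}\in\Z,\qquad y(h)/n_h\in\Z .
\end{equation}
Finally, a pattern may occur in a wide segment only if it occurs often on both sides:
\begin{equation}\label{eq:wide}
S\text{ wide and }N_{S\pi}>0\quad\Longrightarrow\quad\sum_{S'<S}N_{S'\pi}\ge F\ \text{ and }\ \sum_{S'>S}N_{S'\pi}\ge F .
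\end{equation}
Since $N_{S\pi}\le m$, each implication can be written linearly with one binary variable. We denote the resulting program by $\mathrm{MIP}(a,\Lambda)$. It has $2^{\poly(1/\eps)}$ integer variables.

\subsection{Algorithm}\label{sec:alg}

We transform a solution of $\mathrm{MIP}(a,\Lambda)$ in four phases.

\paragraph{Phase I: patterns.}
We treat each segment $S$ separately. Machine $i$ becomes flexible if the prefix sum of $\varphi$ along $S$ reaches or passes a new integer at $i$. Thus every prefix of $S$ contains exactly $\lfloor\sum\varphi_i\rfloor$ flexible machines, where the sum is over that prefix.

To give rigid patterns to the other machines, lay out the masses $z_{i\pi}$ of the rigid patterns on a line, in the order of $i$, and cut the line into slices of length one. Each slice is a distribution over patterns. Choose one pattern per slice so that, for every pattern and every prefix of the slices, the number of times the pattern is chosen equals its mass rounded up or down. This is an integral flow problem: each slice sends one unit into one of several paths, one per pattern, whose arcs carry the prefix sums. The $t$th non-flexible machine gets the pattern of the $t$th slice.

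Let $\Fl$ be the set of all flexible machines and let $\pi(i)$ be the pattern of machine $i$.

\paragraph{Phase II: loose jobs and tuners.}
For each rigid pattern $\pi$, divide $\sum_ix^{i\pi}$ equally among the machines with that pattern.

In each segment, lay out the masses $\varphi_i$ on a line and cut it into slices of length one. The $t$th flexible machine receives from each machine $i$ the same fraction of its tuners as the fraction of $\varphi_i$ that lies in slice $t$. It adds up the received tuners relation by relation, keeps the one of largest gap, and scales it down to the next integer multiplicity. Everything it does not keep joins the filler.

\paragraph{Phase III: bundles.}
We distribute the pool among \emph{consumers}. Each machine $i\notin\Fl$, with $\pi(i)=(v,g,o)$, is a consumer with demand $k_i=\kappa_i-o$. A further consumer $0$ represents $\Fl$ and has demand
\[
k_0=\sum_{i\in\Fl}\kappa_i-\sum_i\varphi_i\kappa_i .
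\]
By linear programming, we split $y$ into fractional job sets $y^i$ with $\omega(y^i)=k_i$ and
\begin{equation}\label{eq:goal}
\alpha_{\pi(i)}-2\eps\le\delta(y^i)\le\beta_{\pi(i)}+2\eps\quad(i\notin\Fl),\qquad|\delta(y^0)|\le2\eps|\Fl| .
\end{equation}
Lemma~\ref{lem:pool} will show that this is possible and that $k_0$ is an integer.

The matrix with entries $y^i(h)/n_h$ has integer row and column sums. Using flow integrality again, we round each entry up or down while preserving these sums. We realize the rounded matrix by moving fractional jobs, within each class, from consumers with a surplus to consumers with a deficit. Afterwards $y^0$ joins the filler.

\paragraph{Phase IV: integral jobs.}
Regard each rigid machine, each side of each kept tuner, and the filler as a \emph{bin}. Every bin now holds an integer amount of every class. Lemma~\ref{lem:slots} below gives an integral assignment to the bins that keeps these amounts and changes each load by at most $w$. Finally, Lemma~\ref{lem:split} distributes the tuners and the filler among $\Fl$.

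\subsection{Analysis}

For a sequence $\psi$ indexed by machines, let $\osc_S\psi=\max_{i\in S}\psi_i-\min_{i\in S}\psi_i$.

\begin{lemma}\label{lem:disc}
Let $S$ be a segment and $\pi$ a pattern of its type. Phase~I gives $\pi$ to exactly $N_{S\pi}$ machines of $S$. If $\psi$ is monotone along $S$, then
\[
\Big|\sum_{i\in S:\,\pi(i)=\pi}\psi_i-\sum_{i\in S}z_{i\pi}\psi_i\Big|\le2\osc_S\psi .
\]
If $\psi$ is non-decreasing along $S$, then $\sum_{i\in S\cap\Fl}\psi_i\ge\sum_{i\in S}\varphi_i\psi_i$.
\end{lemma}

\begin{proof}
Number the machines of $S$ from $1$ to $r$. Let $E_t$ be the number of machines $i\le t$ with pattern $\pi$, minus $\sum_{i\le t}z_{i\pi}$. For the flexible pattern, $-1<E_t\le0$.

Among the first $t$ machines, $\lceil\sum_{i\le t}(1-\varphi_i)\rceil$ are rigid. Their slices cover the rigid mass of these $t$ machines and less than one further unit. Rounding the slices changes a prefix count by less than one. So $|E_t|<2$ for rigid patterns.

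In both cases $E_r=0$ by~\eqref{eq:int}. Summation by parts shows that the difference in the lemma equals $\sum_{t<r}E_t(\psi_t-\psi_{t+1})$, and both inequalities follow.
\end{proof}

The central step is to show that the pool can still be distributed after the patterns have been rounded.

\begin{lemma}\label{lem:pool}
The demands in Phase~III are non-negative integers that sum to $\omega(y)$, and job sets $y^i$ satisfying~\eqref{eq:goal} exist.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:disc} with $\psi_i=\kappa_i$ gives $k_0\ge0$. Each pattern is used as often as in the fractional solution, so~\eqref{eq:one} and~\eqref{eq:weight} give
\[
\omega(y)-\sum_{i\notin\Fl}k_i=\sum_i(1-\varphi_i)\kappa_i-\sum_{i\notin\Fl}\kappa_i=k_0 .
\]
As $\omega(y)=\sum_hy(h)/n_h$ is an integer, so is $k_0$.

Regular jobs satisfy $|\delta_j|\le\omega_j$, so we can apply Lemma~\ref{lem:hall} below. Fix $\sigma\in[-1,1]$ and put $\Psi=\sum_jy_j(\delta_j-\sigma\omega_j)^+$. We will prove
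\begin{equation}\label{eq:target}
\sum_{i\notin\Fl}\big(\alpha_{\pi(i)}-2\eps-\sigma k_i\big)^++\big(-2\eps|\Fl|-\sigma k_0\big)^+\le\Psi .
\end{equation}
The second inequality required by Lemma~\ref{lem:hall} has the same proof, with $\delta$ replaced by $-\delta$ and $\alpha_\pi$ by $-\beta_\pi$.

\emph{Separating a bounded part.}
For a rigid pattern $\pi=(v,g,o)$, let $A_\pi=\alpha_\pi+\sigma o$, so that $|A_\pi|\le B-1$. Let $t_i$ be the point of $[-B,B]$ closest to $\sigma\kappa_i$, and let $b_i=(-B-\sigma\kappa_i)^+$. Then
\begin{equation}\label{eq:clip}
(A-\sigma\kappa_i)^+=(A-t_i)^++b_i\qquad\text{whenever }|A|\le B .
\end{equation}
The sequence $t$ is monotone along each type, and it varies by at most $B$ over the whole type. On a narrow segment the values $\kappa_i$ differ by a factor of at most $1+\rho$, so there $\osc_St\le\rho B=\eps/2$.

By~\eqref{eq:weight} and~\eqref{eq:dev},
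\[
z_{i\pi}(A_\pi-\sigma\kappa_i)^+\le\big(\delta(y^{i\pi})-\sigma\omega(y^{i\pi})\big)^+\le\sum_jy^{i\pi}_j(\delta_j-\sigma\omega_j)^+ .
\]
Summing over $i$ and $\pi$ and using~\eqref{eq:clip}, we get
\begin{equation}\label{eq:frac}
\sum_{\pi\text{ rigid}}\sum_iz_{i\pi}(A_\pi-t_i)^++\sum_i(1-\varphi_i)b_i\le\Psi .
\end{equation}
Now apply~\eqref{eq:clip} to the left-hand side of~\eqref{eq:target} and compare with~\eqref{eq:frac}. It suffices to prove
\begin{align}
\sum_{i:\,\pi(i)=\pi}(A_\pi-2\eps-t_i)^+&\le\sum_iz_{i\pi}(A_\pi-t_i)^+\quad\text{for each rigid }\pi,\label{eq:rigid}\\
\big(-2\eps|\Fl|-\sigma k_0\big)^+&\le\sum_{i\in\Fl}b_i-\sum_i\varphi_ib_i .\label{eq:flexible}
\end{align}

\emph{Proof of~\eqref{eq:rigid}.}
Put $\psi_i=(A_\pi-t_i)^+$, which is monotone along the type of $\pi$. Call machine $i$ \emph{active} if $\pi(i)=\pi$ and $\psi_i>2\eps$. Let $N$ be the number of active machines and $\mathcal S$ the set of segments that contain one. By Lemma~\ref{lem:disc}, the left-hand side of~\eqref{eq:rigid} equals
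\[
\sum_{i\text{ active}}\psi_i-2\eps N\ \le\ \sum_iz_{i\pi}\psi_i+2\sum_{S\in\mathcal S}\osc_S\psi-2\eps N .
\]
Each narrow segment in $\mathcal S$ contributes at most $\eps$ to $2\sum_S\osc_S\psi$, so together they contribute at most $\eps N$. The wide segments together contribute at most $2B$.

If $\mathcal S$ contains a wide segment, then by~\eqref{eq:wide} there are at least $F$ machines with pattern $\pi$ on each side of it. Since $\psi$ is monotone, those on one of the two sides are all active. Hence $\eps N\ge\eps F\ge2B$. In either case $2\sum_S\osc_S\psi\le2\eps N$, which proves~\eqref{eq:rigid}.

\emph{Proof of~\eqref{eq:flexible}.}
If $\sigma\ge0$, both sides are zero. Let $\sigma<0$. Then $b$ is non-decreasing along each type, so the right-hand side is non-negative by Lemma~\ref{lem:disc}. Moreover, $-\sigma\kappa_i=b_i-t_i$ for all $i$, and therefore
\[
-\sigma k_0=\Big(\sum_{i\in\Fl}b_i-\sum_i\varphi_ib_i\Big)-\Big(\sum_{i\in\Fl}t_i-\sum_i\varphi_it_i\Big).
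\]
By Lemma~\ref{lem:disc}, the last bracket has absolute value at most $2\sum_S\osc_St$, where $S$ ranges over the segments that meet $\Fl$. The narrow ones contribute at most $\eps|\Fl|$. The wide ones contribute at most $2B$ per type, and by~\eqref{eq:wide} every type in which they occur has at least $F$ flexible machines. So they also contribute at most $\eps|\Fl|$. This proves~\eqref{eq:flexible}.
\end{proof}

\begin{theorem}\label{thm:round}
Given a solution of $\mathrm{MIP}(a,\Lambda)$, the algorithm of Section~\ref{sec:alg} constructs an assignment with error $7\eps$, in time polynomial in the size of the program and of the solution.
\end{theorem}

\begin{proof}
All phases only redistribute jobs. The rounding at the end of Phase~III preserves the weight of every consumer. It moves less than $n_h$ regular jobs of each class $h$ to or from the consumer, so it changes the deviation of the consumer by at most $D\cdot\eps/D=\eps$.

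\emph{Rigid machines.}
Let $\pi(i)=(v,g,o)$. By~\eqref{eq:count}, \eqref{eq:loose}, and Lemma~\ref{lem:disc}, Phase~II gives machine $i$ exactly $v_h$ jobs of each class $h$, with total load in $[g,g+\eps]$. Phase~III adds an integer amount of each class, with total weight $\kappa_i-o$ and deviation in $[\alpha_{\pi(i)}-3\eps,\beta_{\pi(i)}+3\eps]$. By~\eqref{eq:identity}, the load then lies in $[\bar\ell_i-4\eps,\bar u_i+4\eps]$. Phase~IV adds an error of at most $w$, and the outward rounding of the interval adds at most $\eps$.

\emph{Tuners.}
If $\Fl=\emptyset$, then $\varphi=0$ and $k_0=0$, the filler and all tuners are empty, and we are done. Otherwise let $i\in\Fl$. The slice of $i$ in Phase~II comes from machines that are not later than $i$ in its segment, and these have upper bounds at most $\bar u_i$. By~\eqref{eq:tuner}, machine $i$ receives tuners of total gap at least $4R$ and total volume at most $\bar u_i/8$. In particular, $\bar u_i\ge32$.

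The tuner it keeps has gap at least $4$ and hence multiplicity at least $4/\eps$. After scaling down to an integer multiplicity, its gap is at least $3$. Both of its sides now have integer class amounts. So does the filler, because all other bins do. After Phase~IV the tuner is integral, with gap at least $1$ and volume at most $\bar u_i/8+1$.

\emph{Flexible machines.}
Phase~I preserves the flexible mass of each type. Hence
\[
\sum_{i\in\Fl}\bar\ell_i=\sum_i\varphi_i\bar\ell_i+\Gamma k_0\qquad\text{and}\qquad\sum_{i\in\Fl}\bar u_i=\sum_i\varphi_i\bar u_i+\Gamma k_0 .
\]
The total load of the tuners and the filler starts in the range~\eqref{eq:flex}. Phase~III increases it by $\Gamma k_0$, up to an error of $2\eps|\Fl|+\eps$. The rounding in Phase~IV changes it by at most $(2|\Fl|+1)w\le\eps|\Fl|$. It can therefore be written as $\sum_{i\in\Fl}T_i$ with $T_i\in[\bar\ell_i-4\eps,\bar u_i+4\eps]$.

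We have $T_i\ge\bar u_i-2$ and $\bar u_i\ge32$, so the tuner of $i$ has volume at most $T_i/4$. Lemma~\ref{lem:split} gives each $i\in\Fl$ a load within $2\eps$ of $T_i$. Its error with respect to $[\ell_i,u_i]$ is at most $7\eps$.
\end{proof}

\section{Two Distribution Lemmas}\label{sec:tools}

This section supplies the two lemmas used above. The first is a special case of the criterion for a box to intersect the base polytope of a submodular function; see~\cite{Fuj}.

\begin{lemma}\label{lem:hall}
Let $y\in\R^n_{\ge0}$, let $\omega_j>0$ for all $j$, and let $|\delta_j|\le\omega_j$ on the support of $y$. Consider finitely many consumers with demands $k_i\ge0$ that sum to $\omega(y)$, and with bounds $\alpha_i\le\beta_i$. Suppose that for all $\sigma\in[-1,1]$,
\begin{align*}
\sum_i(\alpha_i-\sigma k_i)^+&\le\sum_jy_j(\delta_j-\sigma\omega_j)^+,\\
\sum_i(-\beta_i-\sigma k_i)^+&\le\sum_jy_j(-\delta_j-\sigma\omega_j)^+ .
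\end{align*}
Then $y=\sum_iy^i$ for some $y^i\ge0$ with $\omega(y^i)=k_i$ and $\alpha_i\le\delta(y^i)\le\beta_i$.
\end{lemma}

\begin{proof}
Let $K$ be the polytope of all vectors $(\delta(y^i))_i$ that arise from decompositions with the right weights. If $K$ is disjoint from the box $\prod_i[\alpha_i,\beta_i]$, there is a vector $c$ such that $c\cdot\xi<\sum_i(c_i^+\alpha_i-(-c_i)^+\beta_i)$ for all $\xi\in K$.

Sort the jobs by decreasing $\delta_j/\omega_j$ and fill the consumers in order of decreasing $c_i$. Let $\xi\in K$ be the result. For $t>0$, the set $I=\{i:c_i>t\}$ is filled first. Let $\sigma\in[-1,1]$ be the ratio $\delta_j/\omega_j$ at which its filling ends, or $\sigma=1$ if it receives nothing. Then
\[
\sum_{i\in I}\xi_i=\sigma\sum_{i\in I}k_i+\sum_jy_j(\delta_j-\sigma\omega_j)^+\ge\sum_{i\in I}\alpha_i .
\]
Symmetrically, the set $I'=\{i:c_i<-t\}$ is filled last, and the second hypothesis gives $\sum_{i\in I'}\xi_i\le\sum_{i\in I'}\beta_i$. Subtracting the two inequalities and integrating over $t>0$ contradicts the choice of $c$.
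\end{proof}

The second lemma is essentially the rounding of the slot-MILP due to Buchem et al.~\cite{BRVW}. We include a proof of the form that we need.

\begin{lemma}\label{lem:slots}
Suppose that the sizes within each class differ by at most $w$. Consider a fractional assignment of all jobs to bins in which every bin holds an integer amount of every class. In polynomial time one can find an integral assignment with the same amounts in which the load of each bin differs from its fractional load by at most $w$.
\end{lemma}

\begin{proof}
Start with any integral assignment that has the correct amounts. The \emph{excess} of a bin is its load minus its fractional load. Draw an arc from $b$ to $b'$ if $b$ holds a job that is strictly larger than a job of the same class in $b'$.

Suppose that $b$ has excess above $w$. The bins reachable from $b$ hold the smallest jobs of every class, so their total excess is at most zero. Hence one of them has negative excess. Let $d(\cdot)$ denote the distance to a bin of negative excess, or the number of bins if there is no path to one. Choose an arc $(b,b')$ with $d(b')=d(b)-1$ and swap the corresponding two jobs. The excess of $b$ stays positive and that of $b'$ increases, so no new bin gets negative excess.

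No distance decreases in this step. Indeed, a new arc leaving $b'$ ends at $b$ or at a former out-neighbour of $b$, and a new arc entering $b$ starts at $b'$ or at a former in-neighbour of $b'$. Thus every new arc decreases the old distance by at most one.

Rank the jobs by size and consider $\sum_j\mathrm{rank}(j)\cdot d(\text{bin of }j)$. Each swap lowers this sum by at least one before distances are updated. All the updates together raise it by at most $n^2$ times the number of bins. So after polynomially many swaps, every excess is at most $w$.

Now run the same procedure with all signs reversed, to remove excesses below $-w$. In each swap, the only bin whose load increases has excess below $-w$ before the swap. The upper bound is therefore preserved.
\end{proof}

\section{Main Result}\label{sec:main}

It remains to show that one of the programs is feasible and to normalize the input.

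\begin{lemma}\label{lem:complete}
For every feasible normalized instance there are $a$ and $\Lambda$ such that $\mathrm{MIP}(a,\Lambda)$ is feasible.
\end{lemma}

\begin{proof}
Take an assignment with error $0$, and let $a$ and $W$ be as in Lemma~\ref{lem:dichotomy}. The machines in $W$ get the flexible pattern and the tuners from that lemma. The rest of their jobs forms the filler. Then~\eqref{eq:tuner} and~\eqref{eq:flex} hold.

Let $i\notin W$. Every irregular job has $|\delta_j|>\eps^2/(2DQ)$, so machine $i$ holds at most $2CDQ/\eps^2=M/4$ of them. Form as many bundles as possible from its regular jobs, say $k$. At most $2DQ/\eps\le M/4$ regular jobs are left over. Declare these and the irregular jobs loose. Let $v$ be their class counts, $L\le M/2$ their load, and $g=\eps\lfloor L/\eps\rfloor$.

Let $\Delta\in[-C,C]$ be the total deviation of the bundles. The load of machine $i$ is $k\Gamma+\Delta+L$, and it differs from $\kappa_i\Gamma$ by at most $\Gamma$. So $o=\kappa_i-k$ satisfies $|o|\le1+C+M/2\le M$ and $o\le\kappa_i$. Thus $\pi=(v,g,o)$ is a pattern of the type of $i$. Since the load lies in $[\bar\ell_i,\bar u_i]$, we have $\Delta\in[\alpha_\pi,\beta_\pi]$. Setting $z_{i\pi}=1$ satisfies~\eqref{eq:one}--\eqref{eq:dev}, and~\eqref{eq:int} holds for every $\Lambda$.

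For each pattern, put into $\Lambda$ the levels of the first $F$ and the last $F$ machines that use it, or of all these machines if there are fewer. Then $|\Lambda|\le2F|\Pi|$. If a machine with pattern $\pi$ lies in a wide segment, its level is not in $\Lambda$. The first $F$ machines with pattern $\pi$ then lie in earlier segments and the last $F$ in later ones. This is~\eqref{eq:wide}.
\end{proof}

\begin{proposition}[Lenstra~\cite{Len}, Kannan~\cite{Kan}]\label{prop:mip}
A rational mixed-integer linear program with $k$ integer variables and any number of continuous variables can be solved, or found infeasible, in time $2^{\poly(k)}$ times a polynomial in its encoding length.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale the instance so that $p_{\max}=1$.

\emph{Small jobs.}
Greedily glue the jobs smaller than $\eps$ into jobs with sizes in $[\eps,2\eps)$. Set aside the remainder, whose load is below $\eps$, and widen every interval by $3\eps$ on both sides.

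The new instance is feasible. To see this, lay out the small load of the machines in a feasible assignment along a line, lay out the glued jobs along the same line, and assign each glued job according to its left endpoint. No load changes by more than $3\eps$. At the end we put the remainder on an arbitrary machine, so this step costs an error of $4\eps$. Let $n$ now denote the new number of jobs, and intersect all intervals with $[0,n]$.

\emph{Short intervals.}
Among the assignments with error $0$, consider one that minimizes $\sum_ii\cdot\mathrm{load}(i)$. Let $t$ be the first machine with load at most $u_t-1$, or $t=m$ if there is none. Every $i<t$ has its load in $[u_i-1,u_i]$. Every $i>t$ has its load in $[\ell_i,\ell_i+1]$, since otherwise we could move one of its jobs to $t$.

We enumerate $t$ and the integer part of its load, and intersect the intervals accordingly. This gives $O(mn)$ normalized instances, at least one of which is feasible.

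\emph{Enumeration.}
For each of them we try all pivots $a$ and all sets $\Lambda$, and solve $\mathrm{MIP}(a,\Lambda)$ by Proposition~\ref{prop:mip}. By Lemma~\ref{lem:complete} some program is feasible. Theorem~\ref{thm:round} then yields an assignment with error $7\eps$ for the normalized instance, and hence with error $11\eps$ for the original one.

Since $\kappa_i\le n$, there are $O((1+\ln n)/\rho)$ levels. Let $k=2F|\Pi|=2^{\poly(1/\eps)}$. Using $(1+\ln n)^k\le k!\cdot en$, the number of sets $\Lambda$ is at most $(k/\rho)^{O(k)}n$. Each program has size $2^{\poly(1/\eps)}\enc^{O(1)}$ and $2^{\poly(1/\eps)}$ integer variables. The total time is therefore $2^{2^{\poly(1/\eps)}}\enc^{O(1)}$. Running the algorithm with $1/\lceil11/\eps\rceil$ in place of $\eps$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obj}]
On an arbitrary instance, the algorithm either returns an assignment with error $\eps p_{\max}$ or fails, and a failure proves that the instance is infeasible.

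For the first item, perform a binary search over $U$ with the intervals $[0,s_iU]$. We maintain a value $U^-\le\OPT$ and a value $U^+$ for which we have an assignment, and we stop when $(U^+-U^-)\max_is_i\le\eps p_{\max}$. This takes polynomially many calls, and the final loads are at most $s_i\OPT+2\eps p_{\max}$. The second and third items are analogous, with the intervals $[s_iU,\sum_jp_j]$ and $[T_i-U,T_i+U]$.

For the fourth item, give all machines the same interval, try all pairs of endpoints among the first $\lceil n/\eps\rceil+1$ non-negative multiples of $\eps p_{\max}$, and return the best assignment found. In each case the loss is $O(\eps p_{\max})$, and we rescale $\eps$.
\end{proof}

\end{document}
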